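\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title{A short proof of the minimax lower bound for the\\ discretely observed stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

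\begin{document}
\maketitle

\begin{abstract}
Joint estimation of the volatility and the diffusivity of the stochastic heat equation on the unit interval is considered, given observations at $N$ time points and $M$ spatial locations. Hildebrandt and Trabs proved a minimax lower bound which agrees with $1/\sqrt{M^3\wedge N^{3/2}}$ up to a logarithmic factor. We give a short and elementary proof of their theorem. The solution is replaced by a time-periodic field with independent Fourier coefficients, after which both sampling regimes reduce to the same estimate for a Riemann sum. The argument also removes the logarithm and the restriction to estimators based on increments. An explicit estimator shows that the resulting bound is sharp.
\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60H15, 62C20; secondary 62F12, 62M15.\\
\emph{Keywords:} Aliasing, infill asymptotics, minimax lower bound, periodic Ornstein--Uhlenbeck process, stochastic partial differential equations.

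\section{Introduction}

How much can be learned about a stochastic partial differential equation (SPDE) depends strongly on the way its solution is measured. The basic example in which this can be analyzed completely is the stochastic heat equation
\begin{equation}\label{eq:heat}
\begin{cases}
dX_t(y)=\vt\,\frac{\partial^2}{\partial y^2}X_t(y)\,dt+\sigma\,dW_t(y),\qquad y\in[0,1],\\
X_t(0)=X_t(1)=0,
\end{cases}
\end{equation}
driven by space-time white noise and started in equilibrium. We are interested in the pair $\eta=(\sigma^2,\vt)$ of volatility and diffusivity when $X$ is recorded on a regular grid with $N$ steps in time and $M$ steps in space.

Early work such as Huebner and Rozovskii \cite{HR95} assumed that Fourier modes of $X$ are observed, see Cialenco \cite{Cia18} for a survey. For point observations, estimators based on power variations are due to Cialenco and Huang \cite{CH20}, Bibinger and Trabs \cite{BT20} and Chong \cite{Cho20}, among others. The limits of joint estimation were found by Hildebrandt and Trabs \cite{HT21}. Their lower bound \cite[Theorem~5.1]{HT21} states that $\eta$ cannot be estimated consistently unless both $M$ and $N$ diverge, and that no estimator based on the temporal increments converges faster than
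\begin{equation}\label{eq:HTrate}
N^{-3/4}\quad\text{if } M\gtrsim\sqrt N,\qquad\qquad
\Big(M^3\log\frac N{M^2}\Big)^{-1/2}\quad\text{if } M/\sqrt N\to0.
\end{equation}
They conjectured that the restriction to increments, which they need in the second regime, is unnecessary. The logarithm persists in their later work \cite{HT23}, where it is ascribed to the method of proof. Lower bounds for other observation schemes have been obtained by Altmeyer, Tiepner and Wahl \cite{ATW24} for local averages, using reproducing kernel Hilbert spaces, and by Pasemann and Rei{\ss} \cite{PR25} for noisy data, using Hellinger bounds for cylindrical Gaussian measures.

The proof in \cite{HT21} consists of three different arguments. For $M\gtrsim\sqrt N$ it computes the Fisher information of discretely observed Ornstein--Uhlenbeck processes. For $M/\sqrt N\to0$ it applies Whittle's formula to an auxiliary time series, which requires a long analysis of a truncated spectral density and its derivative in several frequency ranges. For bounded $M$ it invokes an equivalence criterion for stationary Gaussian processes.

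\smallskip

We replace these by one argument, which yields the following:
\begin{enumerate}[(i)]
\item There is no consistent estimator of $\eta$ if $M\wedge N$ stays bounded.
\item The lower bound $1/\sqrt{M^3\wedge N^{3/2}}$ holds for all $M$ and $N$ and for all estimators, without a logarithmic loss.
\end{enumerate}
The idea is to change the model before it is sampled. On the time interval $[0,1]$, the field $X$ is close in total variation to the solution of \eqref{eq:heat} with a large but fixed period in time. The latter has independent space-time Fourier coefficients with explicit variances. Sampling on a lattice, in either coordinate, just adds up the coefficients in each residue class. The variance of such a sum is a Riemann sum, and along a suitable curve of parameters only its mesh size changes. The midpoint rule then shows that the variance hardly changes at all. Beyond this, only Parseval's identity and basic properties of the Kullback--Leibler divergence are used.

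Several ingredients have precedents. The two curves of parameters, the grouping of sine modes on a rational lattice and the use of Riemann sums of a function with vanishing integral are taken from \cite{HT21}. Golubev, Nussbaum and Zhou \cite[Section~3]{GNZ10} compare a stationary Gaussian sequence with a segment of a longer periodic one, for spectral densities bounded away from zero. Proposition~\ref{prop:periodic} below is a continuous time analogue, which we prove by changing the initial condition. Ornstein--Uhlenbeck processes on a circle are classical, see Norris \cite{Nor98}, and Stein \cite[Section~6.7]{Ste99} studies the information in a periodic Gaussian model through its aliased spectrum. Our contribution is to combine these ideas so that the approximation error is independent of the grid and time and space are treated alike.

\smallskip

Section~\ref{sec:prop} introduces the periodic field and Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:est} shows that it is attained, which is not needed for the main theorem. All proofs are given in Section~\ref{sec:proofs}, except for one lemma on Riemann sums in the appendix.

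\section{The solution process and its periodic version}\label{sec:prop}

For $\ell\in\N$ let $e_\ell(y)=\sqrt2\sin(\pi\ell y)$ and $\lambda_\ell=\pi^2\vt\ell^2$. The stationary solution of \eqref{eq:heat} is the centered Gaussian field
\begin{equation}\label{eq:X}
X_t(y)=\sum_{\ell\ge1}u_\ell(t)e_\ell(y),\qquad
u_\ell(t)=\e^{-\lambda_\ell t}u_\ell(0)+\sigma\int_0^t\e^{-\lambda_\ell(t-r)}\,d\beta_\ell(r),
\end{equation}
where the standard Brownian motions $\beta_\ell$ and the initial values $u_\ell(0)\sim\mathcal N(0,\sigma^2/(2\lambda_\ell))$ are all independent. This is the model of \cite{HT21} with $\vt_2=\vt$ and $\vt_1=\vt_0=0$, which is the setting of their lower bound.

Given an integer $P\ge2$, put $\omega_n=2\pi n/P$ and $h_n(t)=P^{-1/2}(\cos(\omega_nt)+\sin(\omega_nt))$ for $n\in\Z$. We define the \emph{periodic field} by
\begin{equation}\label{eq:Xtilde}
\tilde X_t(y):=\sum_{\ell\ge1}\sum_{n\in\Z}\xi_{\ell,n}\,h_n(t)e_\ell(y)
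\qquad\text{with independent}\qquad
\xi_{\ell,n}\sim\mathcal N\Big(0,\frac{\sigma^2}{\lambda_\ell^2+\omega_n^2}\Big).
\end{equation}
The variances are summable. Hence, at each point $(t,y)$ the series converges in $L^2$ and almost surely, and its terms may be regrouped at will.

For a finite set $G\subset[0,1]^2$ of points $(t,y)$, let $Q^G_\eta$ and $\tilde Q^G_\eta$ be the laws on $\R^G$ of the restrictions of $X$ and $\tilde X$ to $G$. We write $\TV(Q,Q')=\sup_A|Q(A)-Q'(A)|$. The two fields are close, however large $G$ is:

\begin{prop}\label{prop:periodic}
For every $\eta\in(0,\infty)^2$ and every finite $G\subset[0,1]^2$,
\[
\TV\big(Q^G_\eta,\tilde Q^G_\eta\big)\le\frac1{\sqrt{6\vt(P-1)}}.
\]
\end{prop}

The reason is that $\tilde X$ obeys the same dynamics as $X$. Its initial value depends on the noise of a whole period, but has almost forgotten the noise on $[0,1]$.

\section{Lower bounds}\label{sec:lower}

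Fix $b\in[0,1/2)$. For $M,N\in\N$ we observe
\begin{equation}\label{eq:obs}
X_{t_i}(y_k),\qquad t_i=\frac iN,\quad y_k=b+k\delta,\quad \delta=\frac{1-2b}M,\qquad 0\le i\le N,\ 0\le k\le M,
\end{equation}
and we set
\[
r_{M,N}:=\frac1{\sqrt{M^3\wedge N^{3/2}}}=M^{-3/2}\vee N^{-3/4}.
\]

\begin{thm}\label{thm:main}
Let $H\subset(0,\infty)^2$ be open and non-empty and let $b\in[0,1/2)\cap\Q$.
\begin{enumerate}[(i)]
\item Along a sequence of grids for which $M\wedge N$ does not tend to infinity, no estimator is consistent for all $\eta\in H$.
\item There is a constant $c>0$, depending only on $H$ and $b$, such that for all $M,N\in\N$
\[
\inf_{\hat\eta}\,\sup_{\eta\in H}\,\P_\eta\big(\Vert\hat\eta-\eta\Vert>c\,r_{M,N}\big)\ge\frac14,
\]
where the infimum extends over all estimators based on the observations \eqref{eq:obs}.
\end{enumerate}
\end{thm}

\begin{rem}
This contains \cite[Theorem~5.1]{HT21}: the increments are functions of the observations, and $r_{M,N}$ is eventually at least as large as the rate \eqref{eq:HTrate} in each regime. For $M/\sqrt N\to0$ the bound is strictly stronger and confirms the conjecture in \cite[Remark~5.2]{HT21}.
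\end{rem}

The theorem follows from a two-point comparison. Discreteness in time makes it hard to detect a change of the time scale, which preserves $\sigma^2/\vt$. Discreteness in space makes it hard to detect a change of the spatial scale, which preserves $\sigma^2/\sqrt\vt$. In each case the sampling in the other coordinate is irrelevant.

\begin{prop}\label{prop:two}
Let $\eta=(\sigma^2,\vt)\in(0,\infty)^2$. There is a constant $c_0\in(0,1]$ such that, for all $N,L\in\N$ and all finite $G$, we have $\TV(Q^G_\eta,Q^G_{\eta'})\le1/2$ in each of the following cases:
\begin{enumerate}[(i)]
\item $G\subset\{0,\frac1N,\dots,1\}\times[0,1]$ and $\eta'=(s\sigma^2,s\vt)$ with $1\le s\le1+c_0N^{-3/4}$,
\item $G\subset[0,1]\times\{0,\frac1L,\dots,1\}$ and $\eta'=(s\sigma^2,s^2\vt)$ with $1\le s\le1+c_0L^{-3/2}$.
\end{enumerate}
\end{prop}

The exponents can be read off from \eqref{eq:Xtilde}. We will see that the variance of an aliased coefficient is sensitive to $s$ only if $\ell^2\lesssim N$ in case (i), and only if $|n|\lesssim L^2$ in case (ii). There are of the order $\sqrt N\cdot N$ and $L\cdot L^2$ such coefficients, respectively.

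\section{Parameter estimation}\label{sec:est}

The least squares estimator of \cite[Proposition~4.5]{HT21} has the rate $r_{M,N}$ at each fixed parameter, under an arithmetic condition on the grid, and it also allows for lower order terms in the equation. For the model \eqref{eq:heat} we record a closed-form estimator which attains this rate locally uniformly and on every grid.

As in \cite{HT21}, we pass to a subgrid whose time step is comparable to the square of its spatial step. With $m:=M\wedge\sqrt N$, so that $r_{M,N}=m^{-3/2}$, let
\[
d:=\Big\lceil\frac Mm\Big\rceil\delta,\qquad \tau:=\Big\lceil\frac N{m^2}\Big\rceil\frac1N,\qquad
\mathcal Z:=\Big\{z\in b+d\Z:\Big|z-\frac12\Big|\le\frac{1-2b}4\Big\},
\]
as well as $I:=\lfloor1/\tau\rfloor$ and $J:=|\mathcal Z|$. For large $m$ the statistics
\begin{align*}
A&:=\frac1{IJd}\sum_{i=0}^{I-1}\sum_{z\in\mathcal Z}\big(X_{i\tau}(z+d)-2X_{i\tau}(z)+X_{i\tau}(z-d)\big)^2,\\
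B&:=\frac{\sqrt\pi}{IJ\sqrt\tau}\sum_{i=0}^{I-1}\sum_{z\in\mathcal Z}\big(X_{(i+1)\tau}(z)-X_{i\tau}(z)\big)^2
\end{align*}
involve only the observations \eqref{eq:obs}. Here $A$ is a second order variation in the spirit of Istas and Lang \cite{IL97} and estimates $\sigma^2/\vt$, while $B$ is the temporal variation from \cite{BT20} and estimates $\sigma^2/\sqrt\vt$.

\begin{prop}\label{prop:upper}
Let $b\in[0,1/2)$ and $\hat\eta:=(B^2/A,\,B^2/A^2)$. For every compact $K\subset(0,\infty)^2$,
\[
\lim_{C\to\infty}\ \limsup_{M\wedge N\to\infty}\ \sup_{\eta\in K}\P_\eta\big(\Vert\hat\eta-\eta\Vert>C\,r_{M,N}\big)=0.
\]
\end{prop}

Thus, for rational $b$, the minimax rate over any compact set with non-empty interior is exactly $r_{M,N}$.

\section{Proofs of the main results}\label{sec:proofs}

We use the following standard facts about the Kullback--Leibler divergence, cf.~\cite[Section~2.4]{Tsy09}. It satisfies Pinsker's inequality $\TV\le\sqrt{\KL/2}$, it is additive over countable products, and it does not increase under measurable maps. For two joint laws with the same first marginal it equals the expected divergence of the conditional laws. Finally,
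\begin{equation}\label{eq:KL}
\KL\big(\mathcal N(\mu,\tilde v),\mathcal N(0,v)\big)=\frac12\Big(\frac{\mu^2+\tilde v}v-1-\log\frac{\tilde v}v\Big).
\end{equation}

\subsection{Proof of the periodic approximation}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
\emph{Step 1.} We realize $\tilde X$ by changing the initial values in \eqref{eq:X}. Fix $\ell$, drop it from the notation and set $\rho:=\e^{-\lambda P}$. Define $\tilde u$ by the formula for $u$ in \eqref{eq:X}, but starting from
\[
\tilde u(0):=\frac\sigma{1-\rho}\int_0^P\e^{-\lambda(P-r)}\,d\beta(r).
\]
Collecting the integrands for $r\le t$ and for $r>t$ gives
\[
\tilde u(t)=\sigma\int_0^P\varphi(t-r)\,d\beta(r),\qquad t\in[0,P],
\]
where $\varphi$ is the $P$-periodic function with $\varphi(t)=\e^{-\lambda t}/(1-\rho)$ on $[0,P)$. Since $\int_0^P\varphi(t)\e^{-\i\omega_nt}\,dt=1/(\lambda+\i\omega_n)$, It\^o's isometry and Parseval's identity yield
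\[
\Cov\big(\tilde u(t),\tilde u(t')\big)=\frac{\sigma^2}P\sum_{n\in\Z}\frac{\cos(\omega_n(t-t'))}{\lambda^2+\omega_n^2}
=\sum_{n\in\Z}\frac{\sigma^2}{\lambda^2+\omega_n^2}\,h_n(t)h_n(t').
\]
The last equality holds because $Ph_n(t)h_n(t')=\cos(\omega_n(t-t'))+\sin(\omega_n(t+t'))$ and the sine is odd in $n$. Hence, the centered Gaussian field $\sum_\ell\tilde u_\ell(t)e_\ell(y)$ has the same covariance, and thus the same law, as $\tilde X$.

\emph{Step 2.} Let $\bar\beta$ be the restriction of $\beta$ to $[0,1]$. On $[0,1]$, the processes $u$ and $\tilde u$ arise by applying one and the same map to $(\bar\beta,u(0))$ and to $(\bar\beta,\tilde u(0))$. Given $\bar\beta$, the variable $u(0)$ is $\mathcal N(0,v)$ with $v=\sigma^2/(2\lambda)$, whereas $\tilde u(0)$ is $\mathcal N(\mu,\tilde v)$ with a random mean $\mu$ and
\[
\tilde v=v\,\frac{1-\e^{-2\lambda(P-1)}}{(1-\rho)^2}\ge v\big(1-\e^{-2\lambda(P-1)}\big),\qquad
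\E(\mu^2)+\tilde v=\E\big(\tilde u(0)^2\big)=v\,\frac{1+\rho}{1-\rho}.
\]
By \eqref{eq:KL} and $-\log(1-x)\le x/(1-x)$, the divergence of the law of $(\bar\beta,\tilde u(0))$ from that of $(\bar\beta,u(0))$ equals
\[
\frac\rho{1-\rho}-\frac12\log\frac{\tilde v}v\le\frac1{\e^{\lambda P}-1}+\frac1{2(\e^{2\lambda(P-1)}-1)}\le\frac2{\lambda(P-1)}.
\]
Summing over the independent modes, we get
\[
\KL\big(\tilde Q^G_\eta,Q^G_\eta\big)\le\sum_{\ell\ge1}\frac2{\pi^2\vt\ell^2(P-1)}=\frac1{3\vt(P-1)},
\]
and Pinsker's inequality gives the claim.
\end{proof}

\subsection{Proofs of the lower bounds}

For $p\in\{2,4\}$, $\eps>0$ and $x\in\R$ consider the Riemann sum
\begin{equation}\label{eq:R}
R_p(\eps,x):=\sum_{j\in\Z}\frac\eps{1+\eps^p(x+j)^p}.
\end{equation}
Lemma~\ref{lem:Riemann} shows that it depends only weakly on a small mesh size: with an absolute constant $C$,
\begin{equation}\label{eq:Rbound}
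\Big|\log\frac{R_p(a\eps,x)}{R_p(\eps,x)}\Big|\le C\,|\log a|\,(1\wedge\eps^2),\qquad a\in[1/2,2].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Note that $s\in[1,2]$. Throughout, $\lambda_\ell$ refers to $\eta$, and the constants in $\lesssim$ depend only on $\vt$.

\emph{Step 1.} We reduce the claim to a bound for variances. Take $P:=\lceil1+6/\vt\rceil$. The diffusivity of $\eta'$ is at least $\vt$, so the bound in Proposition~\ref{prop:periodic} is at most $1/6$ for both $\eta$ and $\eta'$. By the triangle inequality it suffices to prove $\TV(\tilde Q^G_\eta,\tilde Q^G_{\eta'})\le1/6$.

In both cases we will write the restriction of $\tilde X$ to $G$ as a parameter-free function of countably many independent centered normal variables $Z_\alpha$. Let $v_\alpha(s)$ be their variances under $\eta'$, so that $s=1$ corresponds to $\eta$, and put
\[
d_\alpha:=\log\frac{v_\alpha(s)}{v_\alpha(1)},\qquad D:=\sum_\alpha d_\alpha^2.
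\]
If $D\le1/9$, then \eqref{eq:KL} and $\e^x-1-x\le x^2$ for $|x|\le1$ give
\[
\KL\big(\tilde Q^G_{\eta'},\tilde Q^G_\eta\big)\le\frac12\sum_\alpha\big(\e^{d_\alpha}-1-d_\alpha\big)\le\frac1{18},
\]
and Pinsker's inequality yields the required bound $1/6$. It remains to show that $D\le1/9$ for small $c_0$.

\emph{Step 2.} We treat case (i). For $t\in N^{-1}\Z$, the value $h_n(t)$ depends on $n$ only modulo $PN$. Therefore, on $G$,
\[
\tilde X_t(y)=\sum_{\ell\ge1}\sum_{k=0}^{PN-1}Z_{\ell,k}\,h_k(t)e_\ell(y),\qquad Z_{\ell,k}:=\sum_{j\in\Z}\xi_{\ell,k+jPN}.
\]
The $Z_{\ell,k}$ are independent, being sums over disjoint sets of coefficients. With $x=k/(PN)$ and $\eps_\ell:=2\pi N/\lambda_\ell$, their variances under $(s\sigma^2,s\vt)$ are
\[
v_{\ell,k}(s)=\sum_{j\in\Z}\frac{s\sigma^2}{s^2\lambda_\ell^2+(2\pi N)^2(x+j)^2}=\frac{\sigma^2}{2\pi N\lambda_\ell}\,R_2(\eps_\ell/s,x).
\]
By \eqref{eq:Rbound} we have $|d_{\ell,k}|\lesssim(s-1)(1\wedge N^2\ell^{-4})$, and so
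\begin{equation}\label{eq:Dtime}
D\lesssim(s-1)^2\,PN\sum_{\ell\ge1}\Big(1\wedge\frac{N^4}{\ell^8}\Big)\lesssim(s-1)^2PN^{3/2}\le c_0^2P.
\end{equation}

\emph{Step 3.} We treat case (ii). Let $y\in L^{-1}\Z$. If $L$ divides $\ell$, then $e_\ell(y)=0$. Every other $\ell\in\N$ has a unique representation $\ell=|k+2Lj|$ with $1\le k\le L-1$ and $j\in\Z$, and then $e_\ell(y)=\operatorname{sgn}(k+2Lj)\,e_k(y)$. Therefore, on $G$,
\[
\tilde X_t(y)=\sum_{k=1}^{L-1}\sum_{n\in\Z}Z_{k,n}\,h_n(t)e_k(y),\qquad Z_{k,n}:=\sum_{j\in\Z}\operatorname{sgn}(k+2Lj)\,\xi_{|k+2Lj|,n},
\]
and the $Z_{k,n}$ are again independent. With $x=k/(2L)$, their variances under $(s\sigma^2,s^2\vt)$ are
\[
v_{k,n}(s)=\sum_{j\in\Z}\frac{s\sigma^2}{s^4\vt^2(2\pi L)^4(x+j)^4+\omega_n^2}.
\]
For $n=0$ this is proportional to $s^{-3}$, so $|d_{k,0}|\le3(s-1)$. For $n\ne0$ and $\eps_n:=2\pi L\sqrt{\vt/|\omega_n|}$ it equals
\[
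v_{k,n}(s)=\frac{\sigma^2}{\omega_n^2\eps_n}\,R_4(s\eps_n,x).
\]
By \eqref{eq:Rbound} we have $|d_{k,n}|\lesssim(s-1)(1\wedge PL^2/|n|)$, and so
\begin{equation}\label{eq:Dspace}
D\lesssim(s-1)^2\,L\Big(1+\sum_{n\ge1}\Big(1\wedge\frac{P^2L^4}{n^2}\Big)\Big)\lesssim(s-1)^2PL^3\le c_0^2P.
\end{equation}
Since $P$ depends only on $\vt$, a sufficiently small $c_0$ ensures $D\le1/9$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta=(\sigma^2,\vt)\in H$ and let $q\in\N$ be such that $qb\in\Z$. Then all $y_k$ are multiples of $1/L$ for $L:=qM$. Choose $0<c_1\le c_0q^{-3/2}$ so small that $(s\sigma^2,s\vt)$ and $(s\sigma^2,s^2\vt)$ belong to $H$ for all $s\in[1,1+c_1]$. We consider the two alternatives
\[
\eta^{\mathrm t}_N:=(s\sigma^2,s\vt)\ \text{ with } s=1+c_1N^{-3/4},\qquad
\eta^{\mathrm{sp}}_M:=(s\sigma^2,s^2\vt)\ \text{ with } s=1+c_1M^{-3/2}.
\]
Let $\eta'$ be either of them. Proposition~\ref{prop:two} applies to the observation grid for all $M$ and $N$. If $\gamma<\Vert\eta'-\eta\Vert/2$, no estimate $\hat\eta$ can be within distance $\gamma$ of both points, and hence
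\begin{equation}\label{eq:twopoint}
\P_\eta\big(\Vert\hat\eta-\eta\Vert>\gamma\big)+\P_{\eta'}\big(\Vert\hat\eta-\eta'\Vert>\gamma\big)\ge1-\TV\big(Q^G_\eta,Q^G_{\eta'}\big)\ge\frac12.
\end{equation}

$(ii)$ One of the two alternatives has distance at least $c_1\sigma^2r_{M,N}$ from $\eta$. Thus, the claim follows from \eqref{eq:twopoint} with $c=c_1\sigma^2/3$.

$(i)$ Along a subsequence, $N$ or $M$ is constant. Then $\eta'=\eta^{\mathrm t}_N$ or $\eta'=\eta^{\mathrm{sp}}_M$, respectively, is a fixed point of $H$ different from $\eta$. By \eqref{eq:twopoint} with a fixed $\gamma>0$, no estimator is consistent at both $\eta$ and $\eta'$.
\end{proof}

\begin{rem}
Suppose that the observations cover a horizon $T\ge1$ with time step $\Delta\le1$, and let $P$ be the smallest multiple of $\Delta$ with $P\ge T+6/\vt$. Replacing the time interval $[0,1]$ by $[0,T]$ in its proof gives Proposition~\ref{prop:periodic} with $P-T$ in place of $P-1$. The bounds \eqref{eq:Dtime} and \eqref{eq:Dspace} become $(s-1)^2P\Delta^{-3/2}$ and $(s-1)^2PL^3$, where $P\lesssim T$. Hence, Theorem~\ref{thm:main}(ii) holds with the rate $\sqrt{(\delta^3\vee\Delta^{3/2})/T}$. This removes the logarithm also from the version for a growing horizon stated in \cite{HT23}.
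\end{rem}

\subsection{Proof for the estimator}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
All bounds are uniform in $\eta\in K$, and $m$ is large. We have $d\asymp\sqrt\tau\asymp1/m$ and $IJ\asymp m^3$. The map $(A,B)\mapsto(B^2/A,B^2/A^2)$ is smooth on $(0,\infty)^2$ and sends $(\sigma^2/\vt,\sigma^2/\sqrt\vt)$ to $\eta$. By Chebyshev's inequality, it suffices to show that $A$ and $B$ have bias $\O(m^{-2})$ and variance $\O(m^{-3})$.

\emph{Step 1.} We compute the means. Since
\[
\Cov\big(X_t(x),X_t(y)\big)=\sum_{\ell\ge1}\frac{\sigma^2}{2\lambda_\ell}e_\ell(x)e_\ell(y)=\frac{\sigma^2}{2\vt}(x\wedge y-xy),
\]
$X_t$ is a multiple of a Brownian bridge. Its second differences have variance $\sigma^2d/\vt$, so $\E(A)=\sigma^2/\vt$. Next, Poisson summation and $\e^{-x}\le1/x$ give, uniformly in $z\in[1/4,3/4]$,
\[
\sum_{\ell\ge1}\e^{-\lambda_\ell t}e_\ell(z)^2=\frac1{\sqrt{4\pi\vt t}}\sum_{j\in\Z}\Big(\e^{-j^2/(\vt t)}-\e^{-(j+z)^2/(\vt t)}\Big)=\frac{1+\O(t)}{\sqrt{4\pi\vt t}}.
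\]
An increment of $u_\ell$ over a time $\tau$ has variance $\sigma^2\int_0^\tau\e^{-\lambda_\ell t}\,dt$. Integrating the last display over $[0,\tau]$ thus yields $\E(B)=\sigma^2/\sqrt\vt+\O(\tau)$.

\emph{Step 2.} We bound the variances. The differences appearing in $A$ and in $B$ are of the form $Y_{i,z}=\sum_\ell\zeta_\ell(i)e_\ell(z)$ with the independent stationary sequences
\[
\zeta_\ell(i)=-4\sin^2(\pi\ell d/2)\,u_\ell(i\tau)\qquad\text{and}\qquad\zeta_\ell(i)=u_\ell((i+1)\tau)-u_\ell(i\tau),
\]
respectively. With $\rho_\ell=\e^{-\lambda_\ell\tau}$, the absolute values of their autocovariances, summed over all lags, equal
\[
16\sin^4(\pi\ell d/2)\,\frac{\sigma^2}{2\lambda_\ell}\,\frac{1+\rho_\ell}{1-\rho_\ell}\lesssim\Big(1\wedge\frac{\ell^4}{m^4}\Big)\frac1{\ell^2}\Big(1+\frac{m^2}{\ell^2}\Big)
\qquad\text{and}\qquad
\frac{2\sigma^2(1-\rho_\ell)}{\lambda_\ell}\lesssim\frac1{m^2}\wedge\frac1{\ell^2}.
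\]
Both are $\O(1/(m^2+\pi^2\ell^2))$, and they bound the spectral norm of the covariance matrix of $(\zeta_\ell(i))_{i<I}$. Hence, for real numbers $a_{i,z}$,
\[
\V\Big(\sum_{i,z}a_{i,z}Y_{i,z}\Big)\lesssim\sum_i\sum_{z,z'}a_{i,z}a_{i,z'}\,\Gamma(z,z'),\qquad
\Gamma(z,z'):=\sum_{\ell\ge1}\frac{e_\ell(z)e_\ell(z')}{m^2+\pi^2\ell^2}.
\]
Here $\Gamma$ is the Dirichlet Green function of $m^2-\partial^2/\partial y^2$, so for $z\le z'$
\[
0\le\Gamma(z,z')=\frac{\sinh(mz)\sinh(m(1-z'))}{m\sinh m}\le\frac{\e^{-m(z'-z)}}{2m}.
\]
As $md\gtrsim1$, the row sums of $(\Gamma(z,z'))_{z,z'\in\mathcal Z}$ are $\O(1/m)$. Consequently, the covariance matrix $\Sigma$ of the Gaussian vector $(Y_{i,z})$ has spectral norm $\O(1/m)$, and
\[
\V\Big(\sum_{i,z}Y_{i,z}^2\Big)=2\operatorname{tr}(\Sigma^2)\lesssim\frac{IJ}{m^2}.
\]
After normalization we obtain $\V(A)+\V(B)\lesssim1/(IJ)\lesssim m^{-3}$.
\end{proof}

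\appendix
\section{An auxiliary result on Riemann sums}

\begin{lem}\label{lem:Riemann}
The sums $R_p$ from \eqref{eq:R} satisfy \eqref{eq:Rbound} for $p\in\{2,4\}$, all $\eps>0$ and all $x\in\R$.
\end{lem}

\begin{proof}
It suffices to prove $|\eps\,\partial_\eps\log R_p(\eps,x)|\lesssim1\wedge\eps^2$ with an absolute constant and to integrate this bound from $\eps$ to $a\eps$. Let
\[
f(z):=\frac1{1+z^p},\qquad g(z):=\big(zf(z)\big)'=f(z)\Big(1-\frac{pz^p}{1+z^p}\Big),\qquad z_j:=\eps(x+j).
\]
Both of the following series converge locally uniformly in $\eps$, so termwise differentiation gives
\[
R_p=\eps\sum_{j\in\Z}f(z_j),\qquad \eps\,\partial_\eps R_p=\eps\sum_{j\in\Z}g(z_j).
\]
Since $|g|\le3f$, we have $|\eps\,\partial_\eps\log R_p|\le3$ for every $\eps$.

Now let $\eps\le1$. At least $2/\eps-1\ge1/\eps$ of the points $z_j$ lie in $[-1,1]$, where $f\ge1/2$. Hence, $R_p\ge1/2$. Further, $\int_\R g=0$ because $zf(z)\to0$ as $|z|\to\infty$, and $g''$ is integrable. The midpoint rule on the intervals $[z_j-\eps/2,z_j+\eps/2]$ therefore yields
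\[
|\eps\,\partial_\eps R_p|=\Big|\eps\sum_{j\in\Z}g(z_j)-\int_\R g(z)\,dz\Big|\le\frac{\eps^2}8\int_\R|g''(z)|\,dz.\qedhere
\]
\end{proof}

\end{document}
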